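\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{rmk}[thm]{Remark}}

\newcommand{\qed}{\hfill\rule{.07in}{.1in}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\qed\vspace{1ex}}

\newcommand{\cP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
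\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp multivariate local large deviations for deterministic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the multivariate stable local large deviation estimate of Melbourne and Terhesiu. Under weaker hypotheses, we cover all $\alpha\in(0,2]$, including the nonsymmetric case $\alpha=1$, and obtain the optimal bound for $\alpha=2$. For a class of systems containing Gibbs-Markov and AFU maps, we prove a pointwise bound with no assumption on the tails. For $\alpha<2$ and spectral measures not carried by a closed hemisphere, this bound is attained at every $x$ with $\log|x|=O(\sqrt n)$. In the aperiodic case, the local probabilities there are asymptotic to those of the i.i.d.\ sum. This range cannot be enlarged.
\end{abstract}

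\section{Introduction}
\label{sec-intro}

A local large deviation (LLD) estimate bounds the probability that a sum lies in a cube of fixed size in terms of the position of the cube. For i.i.d.\ sums attracted to a stable law, such estimates are due to Caravenna and Doney~\cite{CD} and Berger~\cite{Berger,BergerMulti}. Melbourne and Terhesiu~\cite{MT} found a Fourier-analytic proof that applies also to $\R^d$-valued Birkhoff sums $v_n$. In the notation recalled below, their main result~\cite[Theorem~3.2]{MT} is
\begin{equation}\label{eq-MT}
|R^n1_{\{v_n-b_n\in\Pi_h(x)\}}|_\infty\le C\frac{n}{a_n^d}\,\frac{\tilde\ell(|x|)}{1+|x|^\alpha},
\qquad \alpha\in(0,1)\cup(1,2].
\end{equation}

We improve~\eqref{eq-MT} in three steps. Theorem~\ref{thm-stable} supplies the missing case $\alpha=1$ and the optimal bound for $\alpha=2$. Theorem~\ref{thm-free} dispenses with regular variation and replaces the right-hand side by one adapted to the individual point $x$. Theorem~\ref{thm-comp} gives a matching lower bound and exact asymptotics, in a range of $x$ that is the largest possible by Proposition~\ref{prop-range}.

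Let $f:\Lambda\to\Lambda$ preserve a probability measure $\mu$, let $v:\Lambda\to\R^d$ be measurable, and write $v_n=\sum_{k=0}^{n-1}v\circ f^k$. The transfer operator $R$ is given by $\int R\phi\,\phi'\,d\mu=\int\phi\,\phi'\circ f\,d\mu$. Set $R(s)\phi=R(e^{is\cdot v}\phi)$, $P\phi=\int\phi\,d\mu$ and $\Pi_h(x)=x+(-h,h]^d$. Since $\mu(E)=\int R^n1_E\,d\mu$, all estimates below pass to $\mu(v_n\in\Pi_h(x))$. Throughout, $X,X_1,X_2,\dots$ are i.i.d.\ with the law of $v$, and
\[
S_n=X_1+\dots+X_n,\qquad \Psi(s)=\E e^{is\cdot X}.
\]
The usual tail hypothesis, with $\alpha\in(0,2]$, is the following.
\begin{itemize}
\item[(H1)] $\E|X|^2=\infty$ and $\cP(|X|>t)=t^{-\alpha}\ell(t)$ with $\ell$ slowly varying. As $t\to\infty$, the law of $X/|X|$ given $|X|>t$ converges weakly to a measure $\sigma$ whose support spans $\R^d$.
\end{itemize}
Put $\tilde\ell=\ell$ if $\alpha<2$ and $\tilde\ell(t)=1+\int_1^{1+t}\ell(u)u^{-1}du$ if $\alpha=2$. Choose $a_n\ge1$ with $a_n^\alpha\sim n\tilde\ell(a_n)$. Let $b_n$ equal $0$, $n\E(X1_{\{|X|\le a_n\}})$ or $n\E X$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

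We fix a complex Banach space $\cB\subset L^\infty$ that contains the constants and satisfies $|\phi|_\infty\le\|\phi\|$.
\begin{itemize}
\item[(H2$'$)] Near $s=0$, the $R(s)$ form a norm-continuous family of operators on $\cB$, and there are $C,\eps>0$ such that for $|s|,|u|\le\eps$,
\begin{equation}\label{eq-H2}
\|R(s+u)-2R(s)+R(s-u)\|\le C|u|^\alpha\tilde\ell(1/|u|).
\end{equation}
\item[(H3)] $R$ is bounded on $\cB$, and $\|R^n-P\|\le C\delta^n$ for some $C>0$, $\delta\in(0,1)$.
\end{itemize}
Hypotheses (H1) and (H3) are those of~\cite{MT}. Their hypothesis (H2) bounds the first differences of $R(s)$ if $\alpha<1$ and of its derivative if $\alpha>1$, and it implies (H2$'$).

\begin{thm}\label{thm-stable}
Let $\alpha\in(0,2]$ and assume (H1), (H2$'$), (H3). For every $h>0$ there are $C,c>0$ such that for all $n\ge1$, $|x|\ge1$,
\begin{equation}\label{eq-stable}
|R^n1_{\{v_n-b_n\in\Pi_h(x)\}}|_\infty\le\frac{C}{a_n^d}
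\Big(e^{-c|x|^2/a_n^2}+\frac{n\ell(|x|)+\tilde\ell(|x|)}{|x|^\alpha}\Big).
\end{equation}
If~\eqref{eq-H2} is assumed only for $|s|\le|u|\le\eps$, then~\eqref{eq-stable} still holds for $1\le|x|\le e^{cn}$.
\end{thm}

\begin{rmk}
For $\alpha<2$, estimate~\eqref{eq-stable} amounts to~\eqref{eq-MT}; the nonsymmetric case $\alpha=1$ was left open in~\cite{MT}. For $\alpha=2$ it improves~\eqref{eq-MT} by an unbounded factor, since $\ell=o(\tilde\ell)$. For i.i.d.\ lattice sums, a bound of this type for all $\alpha$ is~\cite[Theorem~2.1]{BergerMulti}.

Bounds like~\eqref{eq-MT} for the Lorentz gas are in~\cite{MPT}, and nonlocal estimates are in~\cite{IT}. Recently, Melbourne, P\`ene and Terhesiu~\cite[Section~4.2]{MPT26} treated less regular observables of Gibbs-Markov maps, at the cost of a factor $1+(|x|/a_n)^r$ with $r>0$ small. The last part of Theorem~\ref{thm-stable} removes this factor for $|x|\le e^{cn}$; see Section~\ref{sec-ex}.
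\end{rmk}

\begin{rmk}
For $\alpha=2$, all three terms in~\eqref{eq-stable} are needed. The first is forced by the central limit theorem. In the i.i.d.\ case, a remote atom of mass $m$ at $y$ produces a cube near $y$ of probability at least $cnma_n^{-d}$, and (H1) allows $m/\cP(|X|>|y|)$ to decay arbitrarily slowly. This accounts for the second term.

For the third, consider the reversible Markov chain on $\Z$ that stays at $z$ with probability $(2+|z|)^{-2}\log(2+|z|)$ and otherwise is resampled from the law proportional to $(1+|y|)^{-3}$. Let $f$ be the shift, $v$ the first coordinate, and $\cB$ the bounded functions of $v$. Then (H1), (H2$'$), (H3) hold with $\ell$ bounded, while $|R1_{\{v=x\}}|_\infty\ge(2+|x|)^{-2}\log(2+|x|)$.
\end{rmk}

To go further, we replace (H2$'$) by a bounded distortion hypothesis.
\begin{itemize}
\item[(H4)] There are an at most countable partition $\{\Lambda_j\}$ with $p_j=\mu(\Lambda_j)>0$, points $y_j\in\R^d$ and $C>0$ such that for all $j$, all multi-indices $m$ (including $m=0$) and all $\phi\in\cB$,
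\[
\|R(1_{\Lambda_j}(v-y_j)^m\phi)\|\le C^{1+|m|}p_j\|\phi\|.
\]
\item[(H5)] $\sup_n\Var(e\cdot v_n)=\infty$ for each unit vector $e$. (Functions outside $L^2$ have infinite variance.)
\end{itemize}
Hypotheses (H3) and (H4) hold in all the examples of~\cite{MT}: i.i.d.\ sequences, Gibbs-Markov maps and AFU maps. Hypothesis (H5) only excludes degenerate directions, and it follows from (H1). Let $Q_n=\sup_x\cP(S_n\in\Pi_1(x))$ be the concentration function of the i.i.d.\ sum.

\begin{thm}\label{thm-free}
Assume (H3)--(H5) and let $h,K>0$. There are $C,c>0$ such that
\begin{equation}\label{eq-free}
|R^n1_{\{v_n\in\Pi_h(x)\}}|_\infty\le C\,Q_{[cn]}\,\E\exp\big\{CN^2/n-|A^{-1}(S_n-x)|\big\}
\end{equation}
for all $n\ge1$, all $x\in\R^d$ and all invertible matrices $A$ with
\begin{equation}\label{eq-A}
\|A^{-1}\|^2+\E\min\{1,|A^{-1}X|^2\}\le K/n.
\end{equation}
Here $N=\#\{i\le n:|A^{-1}X_i|>1\}$.
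\end{thm}

\begin{cor}\label{cor-free}
(a) In the setting of Theorem~\ref{thm-free}, let $b=n\E(X1_{\{|A^{-1}X|\le1\}})$ and $\rho=|A^{-1}x|>0$. For every $q\ge1$,
\[
|R^n1_{\{v_n-b\in\Pi_h(x)\}}|_\infty\le C_q\,Q_{[cn]}\big(e^{-\rho/2}+n\,\E\min\{1,|A^{-1}X|^q/\rho^q\}\big).
\]
(b) Under (H1), (H3), (H4), estimate~\eqref{eq-stable} holds without the term $\tilde\ell(|x|)$.
\end{cor}

\begin{rmk}
The matrix $A$ allows different scalings in different directions, as in the i.i.d.\ results of~\cite{BergerMulti}. Bounds in terms of the law of the big jumps are known for L\'evy processes (the compound kernel estimates of Knopova and Kulik~\cite{KK}) and for random walks (Chi~\cite{Chi}), and we borrow their separation of big and small jumps. The point of~\eqref{eq-free} is that, when there are $k$ big jumps, dependence costs only a factor $e^{Ck^2/n}$. Earlier pointwise estimates for dynamical systems, due to Gou\"ezel~\cite{Gouezel} following Doney~\cite{Doney}, assume local regularity of the tail.
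\end{rmk}

We call $v$ \emph{aperiodic} if $|\Psi(s)|<1$ and $R(s)$ has spectral radius less than $1$ for all $s\ne0$. We call $v$ \emph{lattice aperiodic} if it is $\Z^d$-valued and the same holds for all $s\notin2\pi\Z^d$.

\begin{thm}\label{thm-comp}
Let $\alpha\in(0,2]$ and assume (H1), (H3), (H4). Take $A=a_nI$. For every $\eta\in(0,1)$ there is $h_0$ such that the following hold for each $h\ge h_0$ and $D>0$, once $n$ is sufficiently large.
\begin{itemize}
\item[(a)] For all $x\in\R^d$,
\[
\big|R^n1_{\{v_n\in\Pi_h(x)\}}-\cP(S_n\in\Pi_h(x))\big|_\infty\le\eta h^da_n^{-d}\,\E e^{-|S_n-x|/a_n}+e^{-\sqrt n}.
\]
\item[(b)] Suppose that $\alpha<2$ and that $\sigma$ is not carried by a closed hemisphere. Then for all $|x|\le e^{D\sqrt n}$,
\[
\Big|\frac{R^n1_{\{v_n\in\Pi_h(x)\}}}{\cP(S_n\in\Pi_h(x))}-1\Big|_\infty\le\eta.
\]
Moreover, for any fixed $C\ge0$, uniformly in these $n,x$ and almost everywhere,
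\[
a_n^d\,R^n1_{\{v_n\in\Pi_h(x)\}}\approx\cP(|S_n-x|\le a_n)\approx\E e^{CN^2/n-|S_n-x|/a_n}.
\]
\end{itemize}
If $v$ is aperiodic, then every $h>0$ is allowed. If $v$ is lattice aperiodic, then $h=\frac12$ is allowed.
\end{thm}

So in case (b), estimate~\eqref{eq-free} has the correct order at each point of the range. For lattice aperiodic $v$ we obtain
\[
\mu(v_n=x)\sim\cP(S_n=x)\quad\text{uniformly in $x\in\Z^d$, $|x|\le e^{D\sqrt n}$},
\]
however irregular the law of $v$ is locally. When $\alpha=2$ or $\sigma$ is carried by a closed hemisphere, we prove only the additive comparison~(a). Beyond the range in (b), the law of $v$ no longer determines even the order of the local probabilities:

\begin{prop}\label{prop-range}
Let $\alpha\in(0,2)$ and $D_n\to\infty$. There are a mixing Gibbs-Markov map and a symmetric integer-valued $v$, constant on partition elements and satisfying (H1), with the following property. For every $h>0$ there are points $x_n$ with $|x_n|\le e^{D_n\sqrt n}$ and
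$\mu(v_n\in\Pi_h(x_n))/\cP(S_n\in\Pi_h(x_n))\to0$.
\end{prop}

Theorems~\ref{thm-stable}, \ref{thm-free} and~\ref{thm-comp} are proved in Sections~\ref{sec-stable}, \ref{sec-free} and~\ref{sec-comp} respectively. Section~\ref{sec-ex} verifies the hypotheses in the examples.

\vspace{-2ex}
\paragraph{Notation}
The constants $C,c>0$ may change from line to line. We write $a\ll b$ for $a\le Cb$, and $a\approx b$ for $a\ll b\ll a$. For Karamata's theorem and Potter's bounds, see~\cite{BGT}.

\section{Stable LLD for all $\alpha\in(0,2]$}
\label{sec-stable}

We use the following consequences of (H3) and analytic perturbation theory~\cite{Kato} throughout the paper. Every operator $T$ close to $R$ has a simple leading eigenvalue $\lambda_T$ with spectral projection $P_T$, both analytic in $T$. After increasing $\delta<1$,
\begin{equation}\label{eq-pert1}
\|\lambda_T^{-m}T^m-P_T\|\ll\delta^m,\qquad |\lambda_T-1|+\|P_T-P\|\ll\|T-R\|.
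\end{equation}
The derivative of $T\mapsto\lambda_T$ at $R$ is $V\mapsto\int V1\,d\mu$, so
\begin{equation}\label{eq-pert2}
\lambda_T-\lambda_{T'}=\int(T-T')1\,d\mu+O\big(\|T-T'\|(\|T-R\|+\|T'-R\|)\big).
\end{equation}
Write $\lambda(s)=\lambda_{R(s)}$. As $R(s)$ is a contraction on $L^1$, we have $|\lambda(s)|\le1$.

\subsection{Technical lemmas}

In this section we assume (H1), (H3) and the weaker form of (H2$'$), in which $|s|\le|u|$. Each use of the full hypothesis is indicated. Put
\[
\Omega(t)=t^{-\alpha}\tilde\ell(t),\qquad
\beta=\tfrac34\alpha\ \text{ if }\alpha\le1,\qquad \beta=1\ \text{ if }\alpha>1.
\]
In all cases, $t^{-2\beta}=o(\Omega(t))$ as $t\to\infty$.

\begin{lemma}\label{lem-basic}
After shrinking $\eps$, the following hold for $|s|\le2\eps$, $|u|\le\eps$.
\begin{itemize}
\item[(i)] $\|R(s)-R\|\ll|s|^\beta$. Under the full (H2$'$), $\|R(s+u)-R(s)\|\ll|u|^\beta$.
\item[(ii)] $1-\Re\Psi(s)\gg\Omega(1/|s|)$, and $\int_{|s|\le\eps}|\lambda(s)|^{n/4}\,ds\ll a_n^{-d}$.
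\item[(iii)] $\|R(s)^m\phi\|\ll|\phi|_1+\delta^m\|\phi\|$ for $m\ge0$, $\phi\in\cB$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is Marchaud's argument. With $V(u)=R(s+u)-R(s)$, we have $\|V(2u)-2V(u)\|\ll\Omega(1/|u|)$; for $s=0$ this uses only the weaker hypothesis. Iterating until $2^m|u|\approx\eps$ gives
\[
\|V(u)\|\ll|u|+\sum_{i<m}2^{-i}\Omega(2^{-i}/|u|)\ll|u|^\beta.
\]
(ii) By (H1), $\E((e\cdot X)^21_{\{t/2<|X|\le t\}})\gg t^{2-\alpha}\ell(t)$ for large $t$, uniformly in unit vectors $e$. Summing over dyadic shells, $\E((e\cdot X)^21_{\{|X|\le t\}})\gg t^2\Omega(t)$. Taking $t=1/|s|$ gives the first claim. By (i) and~\eqref{eq-pert2},
\[
|\lambda(s)|=\Re\Psi(s)+O(|s|^{2\beta})\le e^{-c\Omega(1/|s|)}.
\]
The second claim follows, since $n\Omega(a_n/t)\gg t^{\alpha/2}$ for $1\le t\le a_n$ by Potter's bounds.

(iii) The range of $P_{R(s)}$ is spanned by $P_{R(s)}1$, which is close to $1$. So $\|\;\|\ll|\;|_1$ on this range. Now combine $\|R(s)^m\phi-\lambda(s)^mP_{R(s)}\phi\|\ll\delta^m\|\phi\|$ with $|R(s)^m\phi|_1\le|\phi|_1$.
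\end{proof}

We need a cutoff that involves only small frequencies. Let $\chi$ be smooth and even with $1_{\{|y|\le1\}}\le\chi\le1_{\{|y|<2\}}$. Write $\chi(y)=\int\cos(u\cdot y)k(u)\,du$, with $k$ a real Schwartz function. For $t\ge1$, put $k_t(u)=t^dk(tu)$, $\kappa_t=2\int_{|u|>\eps}|k_t|\,du\ll t^{-3}$ and
\[
\chi_t(y)=\kappa_t+\int_{|u|\le\eps}(1-\cos u\cdot y)\,k_t(u)\,du.
\]
The integral differs from $1-\chi(y/t)$ by at most $\kappa_t$. Using also Potter's bounds,
\begin{equation}\label{eq-chi}
1_{\{|y|\ge2t\}}\le\chi_t(y)\le1_{\{|y|>t\}}+2\kappa_t,\qquad
\int_{|u|\le\eps}\Omega(1/|u|)|k_t(u)|\,du\ll\Omega(t).
\end{equation}

Given $n$, set $w=v-b_n/n$ and $\Theta(t)=n\mu(|v|>t)+\Omega(t)$. Subscripts on observables denote Birkhoff sums.

\begin{lemma}\label{lem-LD}
$|R^m1_{\{|w_m|>t\}}|_\infty\ll e^{-ct^2/a_n^2}+\Theta(t)$ for $1\le m\le n$, $t\ge a_n$.
\end{lemma}

\begin{proof}
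We may suppose that $\rho=t/a_n$ is large.

\vspace{1ex}\noindent{\bf The case $\alpha<2$.}
Fix $|u|\le1/t$. Let $F=e^{-iu\cdot b_n/n}R(u)$ and $V=F-R$, so that $F^m1=R^me^{iu\cdot w_m}$. Since $|b_n|/n\ll a_n^{1-\beta}$, we have $|u\cdot b_n|/n\ll|u|^\beta$. Hence by Lemma~\ref{lem-basic}(i) and~\eqref{eq-H2},
\[
\|V\|\ll|u|^\beta,\qquad |\Re V1|_\infty=|R(1-\cos u\cdot w)|_\infty\ll\Omega(t).
\]
Splitting at $|X|=a_n$ and using Karamata's theorem, $|\Psi(u)-1-iu\cdot b_n/n|\ll(a_n|u|)^\beta/n$. Also $|u|^{2\beta}\ll\rho^{-2\beta}/n$. Therefore $|\int V1\,d\mu|\ll\rho^{-\beta}/n$.

We have $F^m1-1=\sum_{k<m}F^kV1$, and a second telescoping gives
\[
F^kV1=R^kV1+\sum_{i<k}F^iV(R^{k-1-i}-P)V1+(F^k1-1)\int V1\,d\mu.
\]
Since $F$ is a contraction on $L^\infty$, the middle term is $O(\|V\|^2)=O(\Omega(t))$ by (H3). Let $E=\max_{k\le n}|1-\Re F^k1|_\infty$. As $|F^k1|\le1$, we have $|F^k1-1|^2\le2E$. Taking real parts and summing, $E\ll n\Omega(t)+\rho^{-\beta}E^{1/2}$. Hence
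\[
E\ll n\Omega(t)+\rho^{-2\beta}\ll n\Omega(t)
\]
by Potter's bounds. The result follows, because the average of $1-\cos u\cdot y$ over $|u|\le1/t$ is bounded below for $|y|>t$.

\vspace{1ex}\noindent{\bf The case $\alpha=2$.}
We combine Gordin's decomposition~\cite{Gordin} with a Fuk-Nagaev truncation~\cite{Nagaev}. By (H3) and Lemma~\ref{lem-basic}(i), $|R^ke^{iu\cdot v}-\Psi(u)|_\infty\ll\delta^k|u|$ for $k\ge1$. Dividing by $|u|$ and letting $u\to0$ gives $|R^kw|_\infty\ll\delta^k$. Thus $\varphi=\sum_{k\ge1}R^kw$ is bounded. Let $Y$ be plus or minus a coordinate of $w+\varphi-\varphi\circ f$. Then $RY=0$ and $|Y|\le|v|+C$. After rescaling $t$ by a constant, it suffices to estimate $R^m1_{\{Y_m\ge2t\}}$.

Let $y\ge1$. By~\eqref{eq-H2} and~\eqref{eq-chi}, $\|R\chi_y(v)\|\ll\Omega(y)$ and $\int\chi_y(v)\,d\mu\ll\mu(|v|>y)$. By (H3), it follows that $|R^k1_{\{Y>y\}}|_\infty\ll\mu(|v|>y)+\delta^k\Omega(y)$. Let $B$ be the set where $Y\circ f^i>y$ for at least $q$ values of $i<m$. Summing over the gaps between $q$ such values and $m$,
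\begin{equation}\label{eq-many}
|R^m1_B|_\infty\le\Big(\sum_{k=1}^n|R^k1_{\{Y>y\}}|_\infty\Big)^q\le(C\Theta(y))^q.
\end{equation}

Averaging~\eqref{eq-H2} at $s=0$ over $|u|\le1/y$ gives $R\min\{|v|^2/y^2,1\}\ll\Omega(y)$. Dyadic summation then gives $R\min\{Y^2/y^2,|Y|/y\}\ll\Omega(y)$. Now $e^{\min\{z,1\}}\le1+z+\min\{z^2,|z|\}$ and $RY=0$, so $Re^{\min\{Y/y,1\}}\le e^{C\Omega(y)}$.

If $Y_m\ge2t$, then $\sum_{i<m}\min\{Y,y\}\circ f^i\ge t$, or at least $q$ summands exceed $y$, or some summand exceeds $t/q$. By Markov's inequality and~\eqref{eq-many}, for fixed $q$,
\[
|R^m1_{\{Y_m\ge2t\}}|_\infty\ll\exp\{-t/y+Cn\Omega(y)\}+\Theta(y)^q+\Theta(t).
\]
Put $\theta=\Theta(a_n)$, so $n^{-1}\ll\theta\ll1$. By Potter's bounds, $\Theta(t)\gg\rho^{-3}\theta$.

If $\rho^9\theta\le1$, take $q=2$ and $y=La_n/\rho\in[1,a_n]$, with $L$ a large constant. As $\tilde\ell$ is increasing, the exponent is at most $-\rho^2/L+C\rho^2/L^2\le-c\rho^2$. Also $\Theta(y)^2\ll\rho^6\theta^2\ll\Theta(t)$.

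If $\rho^9\theta>1$, then $\Theta(t)\gg\rho^{-12}$. Take $q=24$ and $y=\rho^{1/2}a_n$. The exponent is at most $C-\rho^{1/2}$, and $\Theta(y)^{24}\ll\rho^{-12}$.
\end{proof}

\subsection{Proof of the operator stable LLD}

For i.i.d.\ sums, one can split the sum into halves, using a large deviation bound for one half and a concentration bound for the other~\cite{Berger,CD}. Here conditioning handles only one of the two orders. Lemma~\ref{lem-basic}(iii) handles the other.

Fix $\gamma\ge1_{\Pi_h(0)}$ of the form $\gamma(y)=\int\hat\gamma(s)e^{is\cdot y}\,ds$, with $\hat\gamma$ continuous and supported in $\{|s|\le\eps\}$. A rescaled product of Fej\'er kernels will do.

\begin{pfof}{Theorem~\ref{thm-stable}}
For any measurable $W:\Lambda\to\R^d$, by~\eqref{eq-pert1} and Lemma~\ref{lem-basic}(ii),
\begin{equation}\label{eq-conc}
R^m\gamma(v_m+W\circ f^m)=\int\hat\gamma(s)e^{is\cdot W}R(s)^m1\,ds\ll a_m^{-d}.
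\end{equation}
This settles the range $|x|\ll a_n$, so we suppose that $t=|x|/4\ge\max\{a_n,h\sqrt d\}$. Lemma~\ref{lem-LD} settles $n=1$. For $n\ge2$, let $m=[n/2]$ and $m'=n-m$. If $w_n\in\Pi_h(x)$, then $|w_m|\ge2t$ or $|w_{m'}|\circ f^m>t$. Hence $R^n1_{\{w_n\in\Pi_h(x)\}}\le I_1+I_2$, where
\[
I_1=R^n\big(\chi_t(w_m)\gamma(w_n-x)\big),\qquad
I_2=R^{m'}\big(1_{\{|w_{m'}|>t\}}R^m\gamma(w_n-x)\big).
\]
By~\eqref{eq-conc} and Lemma~\ref{lem-LD}, $I_2$ satisfies the required bound.

Next, with $\phi_s=R^m(\chi_t(w_m)e^{is\cdot v_m})$,
\[
I_1=\int\hat\gamma(s)e^{-is\cdot(x+b_n)}R(s)^{m'}\phi_s\,ds.
\]
Writing $F_u=e^{-iu\cdot b_n/n}R(s+u)$, we have
\[
\phi_s=\kappa_tF_0^m1-\frac12\int_{|u|\le\eps}(F_u^m-2F_0^m+F_{-u}^m)1\;k_t(u)\,du.
\]
The $F_u$ are uniformly power bounded, so $\phi_s\in\cB$ and $\|\phi_s\|\ll1$. Apply Lemma~\ref{lem-basic}(iii) to half of the $m'$ iterates and~\eqref{eq-pert1} to the rest. This gives
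\[
|I_1|_\infty\ll\int_{|s|\le\eps}|\lambda(s)|^{n/4}\big(|\phi_s|_1+\delta^{n/4}\|\phi_s\|\big)\,ds.
\]
Now $|\phi_s|_1\le\mu(|w_m|>t)+2\kappa_t$ is controlled by Lemma~\ref{lem-LD}. So it remains to show that $\delta^{n/4}\|\phi_s\|\ll\Omega(t)$. This is clear if $|x|\le e^{cn}$ with $c$ small.

Under the full (H2$'$), since $|b_n|/n\ll n$,
\[
\|F_{\pm u}-F_0\|\ll n|u|^\beta,\qquad\|F_u-2F_0+F_{-u}\|\ll n^2\Omega(1/|u|).
\]
Telescoping twice,
\[
F_{\pm u}^m-F_0^m=\sum_{i<m}F_0^i(F_{\pm u}-F_0)F_0^{m-1-i}+O(n^4|u|^{2\beta}).
\]
Adding these two expressions and using~\eqref{eq-chi}, we obtain $\|\phi_s\|\ll n^4\Omega(t)$, which suffices for all $x$.
\end{pfof}

\section{LLD without regular variation}
\label{sec-free}

In this section we assume (H3)--(H5). Integrating even powers in (H4) shows that $|v-y_j|\le C$ almost everywhere on $\Lambda_j$. For $\zeta\in\C^d$, define
\[
R_j(\zeta)\phi=R(1_{\Lambda_j}e^{i\zeta\cdot(v-y_j)}\phi).
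\]
By (H4), the functions $R_j(\zeta)/p_j$ are entire and locally bounded, uniformly in $j$. In particular, $R(s)=\sum_je^{is\cdot y_j}R_j(s)$ is norm continuous.

We realise $X_1,X_2,\dots$ on the \emph{i.i.d.\ system}, namely the shift on $(\Lambda^\N,\mu^\N)$, with $v$ and the partition evaluated at the first coordinate and $\cB$ the constants. It satisfies (H3)--(H5) with the same $p_j$ and $y_j$.

\subsection{Technical lemmas}

Let $\psi(s)=|s|^2+1-\Re\Psi(s)$.

\begin{lemma}\label{lem-eig}
There are $\eps,c>0$ such that $\|R(s)-R\|\ll\psi(s)^{1/2}$ and $|\lambda(s)|\le e^{-c\psi(s)}$ for $|s|\le\eps$.
\end{lemma}

\begin{proof}
By (H4), $\|R(s)-R\|\ll\omega(s)$, where $\omega(s)=|s|+\E|e^{is\cdot X}-1|$. For every $L>0$, Cauchy-Schwarz gives
\[
\omega(s)\le(1+L)|s|+\big(2\,\cP(|X|>L)\,\psi(s)\big)^{1/2}.
\]
This proves the first claim. By~\eqref{eq-pert2}, $1-|\lambda(s)|=\psi(s)+O(\omega(s)^2)$. Taking $L$ large, we get $1-|\lambda(s)|\ge\frac12\psi(s)-C|s|^2$. It therefore suffices to show that $1-|\lambda(s)|\gg|s|^2$ near $0$.

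If not, there is a sequence $s\to0$ along which $s/|s|\to e$ and $1-|\lambda(s)|=o(|s|^2)$. Along it $\psi(s)\ll|s|^2$, so the eigenfunction $\phi=P_{R(s)}1$ satisfies $|\phi-1|_\infty\ll|s|$. With $z=(\lambda(s)/|\lambda(s)|)^m$,
\[
|e^{is\cdot v_m}\phi-z\,\phi\circ f^m|_2^2=2(1-|\lambda(s)|^m)|\phi|_2^2=o(|s|^2)
\]
for each fixed $m$. Thus $\limsup|s|^{-1}|e^{is\cdot v_m}-z|_2\le C$, with $C$ independent of $m$. If $v_m'$ is an independent copy of $v_m$, then Fatou's lemma gives $\E(e\cdot v_m-e\cdot v_m')^2\le4C^2$. This contradicts (H5).
\end{proof}

From now on, $n$ is large and $A$ satisfies~\eqref{eq-A}. Constants may depend on $K$ but not on $A$. Write $|y|_A=|A^{-1}y|$ and define
\[
J=\{j:|y_j|_A>2\},\quad G=\bigcup_{j\notin J}\Lambda_j,\quad p=1-\mu(G),\quad\bar b=n\int_Gv\,d\mu.
\]
On $\Lambda_j$ we have $|v-y_j|_A\ll n^{-1/2}$. So $|v|_A>1$ off $G$ and $|v|_A\le3$ on $G$, and
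\begin{equation}\label{eq-G}
np\le K,\qquad n\int_G|v|_A^2\,d\mu\le9K,\qquad|\bar b|_A\ll\sqrt n.
\end{equation}
For a word $\bj=(j_1,\dots,j_k)\in J^k$ of length $k\ge0$, put
\[
p_\bj=p_{j_1}\cdots p_{j_k},\qquad y_\bj=y_{j_1}+\dots+y_{j_k},\qquad\xi_\bj=A^{-1}(x-\bar b-y_\bj).
\]
Let $E_\bj$ be the set of $z$ such that exactly $k$ of $z,fz,\dots,f^{n-1}z$ lie outside $G$, and these lie in $\Lambda_{j_1},\dots,\Lambda_{j_k}$ in this order. The sets $E_\bj$ with $k\le n$ partition $\Lambda$.

Finally, let $T(\zeta)\phi=R(1_Ge^{i\zeta\cdot v}\phi)$ and $\bar\lambda(\zeta)=\lambda_{T(\zeta)}$. Then
\begin{equation}\label{eq-word}
R^n\big(1_{E_\bj}e^{i\zeta\cdot(v_n-y_\bj)}\big)=\sum_{m_0+\dots+m_k=n-k}T^{m_k}R_{j_k}T^{m_{k-1}}\cdots R_{j_1}T^{m_0}1,
\end{equation}
where all operators are evaluated at $\zeta$. The sum has $\binom nk$ terms.

\begin{lemma}\label{lem-word}
Let $\zeta=s-i\tau$ with $|s|\le\eps$ and $|A^T\tau|\le2$. Then
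\begin{itemize}
\item[(i)] $|\bar\lambda(\zeta)|^n\ll e^{\tau\cdot\bar b-cn\psi(s)}$.
\item[(ii)] For $k\le n$, expression~\eqref{eq-word} equals $\binom nkp_\bj\bar\lambda(\zeta)^n(1+\cE)$, where
\[
|\cE|_\infty\ll\exp\big\{C\kappa\big(1+\kappa+\sqrt{n\psi(s)}\,\big)\big\}-1,\qquad\kappa=(k+1)/\sqrt n.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\varpi=\psi(s)^{1/2}+n^{-1/2}$. Note that $|\tau\cdot y|\le2|y|_A$ and $|\tau|\ll n^{-1/2}$. By~\eqref{eq-G},
\[
\|T(\zeta)-R(s)\|\ll p+\sum_{j\notin J}p_j(|y_j|_A+|\tau|)\ll n^{-1/2}.
\]
So $\|T(\zeta)-R\|\ll\varpi$, and $\bar\lambda(\zeta)$ is defined for $\eps$ small and $n$ large.

(i) By~\eqref{eq-G} and Cauchy-Schwarz,
\[
\int(T(\zeta)-R(s))1\,d\mu=\int_Ge^{is\cdot v}(e^{\tau\cdot v}-1)\,d\mu+O(p)=\frac{\tau\cdot\bar b}n+O\Big(\frac{\varpi}{\sqrt n}\Big).
\]
Since $\lambda(s)=1+O(\varpi)$ and $\tau\cdot\bar b=O(\sqrt n)$, it follows from~\eqref{eq-pert2} that
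\[
\bar\lambda(\zeta)=\lambda(s)\big(1+\tau\cdot\bar b/n+O(\varpi/\sqrt n)\big).
\]
Now apply Lemma~\ref{lem-eig}, noting that $\sqrt n\,\varpi=1+\sqrt{n\psi(s)}$.

(ii) Let $U_j=R_j(0)/p_j$, so $\|U_j\|\ll1$ and $PU_jP=P$. By~\eqref{eq-pert1},
\[
\bar\lambda^{-m}T^m=P+O(\varpi+\delta^m),\qquad(\bar\lambda p_j)^{-1}R_j(\zeta)=U_j+O(\varpi).
\]
Divide one term of~\eqref{eq-word} by $p_\bj\bar\lambda^n$, substitute these expressions, and multiply out. The term with no error factor equals $1$. In a term with $r\ge1$ error factors, the other factors form at most $r+1$ strings in which $P$ and the $U_j$ alternate. Since $PU_jP=P$, each string collapses to at most three factors, so its norm is bounded independently of its length. Hence the total error is at most
\[
C\Big((1+C\varpi)^{2k+1}\prod_{i=0}^k(1+C\delta^{m_i})-1\Big).
\]

It remains to average over $(m_0,\dots,m_k)$. Let $I\subset\{0,\dots,k\}$ have $r\le k$ elements. At most $\binom{n-r}{k-r}\le(k/n)^r\binom nk$ tuples have prescribed values $(m_i)_{i\in I}$. So the average of $\prod_{i\in I}\delta^{m_i}$ is at most $(C(k+1)/n)^r$. The same bound holds for $r=k+1$, since $\delta^{n-k}\le\delta^{-k}(k+1)!\,(n|\log\delta|)^{-k-1}$. Summing over $I$, the average of $\prod_i(1+C\delta^{m_i})$ is at most $(1+C(k+1)/n)^{k+1}\le e^{C\kappa^2}$.
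\end{proof}

\begin{cor}\label{cor-word}
For all $x$ and all words $\bj$ of length $k\le n$,
\[
|R^n1_{E_\bj\cap\{v_n\in\Pi_h(x)\}}|_\infty\ll Q_{[cn]}\binom nkp_\bj\,e^{Ck^2/n-2|\xi_\bj|}.
\]
\end{cor}

\begin{proof}
Choose $\tau$ with $|A^T\tau|\le2$ and $\tau\cdot(x-\bar b-y_\bj)=2|\xi_\bj|$. With $\gamma$ as in Section~\ref{sec-stable},
\[
1_{\{v_n\in\Pi_h(x)\}}\ll e^{\tau\cdot(v_n-x)}\gamma(v_n-x)=\int\hat\gamma(s)e^{i\zeta\cdot(v_n-x)}\,ds.
\]
We apply Lemma~\ref{lem-word} and use $C\kappa\sqrt{n\psi}\le\frac c2n\psi+C'\kappa^2$. This gives the claim with $\int_{|s|\le\eps}e^{-cn\psi}ds$ in place of $Q_{[cn]}$. For small $\eps$ we have $|\Psi|\ge e^{-2\psi}$. So with $m=[cn/4]$ and $S_m'$ an independent copy of $S_m$,
\[
\int_{|s|\le\eps}e^{-cn\psi}\,ds\ll\int_{\R^d}e^{-|s|^2/2}|\Psi|^{2m}\,ds\ll\E e^{-|S_m-S_m'|^2/2}\ll Q_m.
\]
\end{proof}

\subsection{Proof of the pointwise LLD}

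\begin{pfof}{Theorem~\ref{thm-free}}
For bounded $n$, summing (H4) over $n$-cylinders gives $|R^n1_{\{v_n\in\Pi_h(x)\}}|_\infty\ll\cP(|S_n-x|\le C)$, which suffices.

For large $n$, consider $E_\bj$ in the i.i.d.\ system. Then $\cP(E_\bj)=\binom nkp_\bj(1-p)^{n-k}\approx\binom nkp_\bj$. Condition on $E_\bj$ and on the positions of the $k$ big jumps, and measure lengths in $|\;|_A$. The big jumps sum to $y_\bj+O(\kappa)$. By~\eqref{eq-G}, the other jumps are independent and bounded, with total variance $O(1)$ and total mean $\bar b+O(\kappa)$. Hence
\begin{equation}\label{eq-small}
\E\big(e^{2|S_n-\bar b-y_\bj|_A}\mid E_\bj\big)\ll e^{Ck^2/n}.
\end{equation}
By Jensen's inequality,
\begin{equation}\label{eq-jensen}
\binom nkp_\bj\,e^{-|\xi_\bj|}\ll e^{Ck^2/n}\,\E\big(1_{E_\bj}e^{-|S_n-x|_A}\big).
\end{equation}
Since $k\le N$ on $E_\bj$, the result follows by summing Corollary~\ref{cor-word} over $\bj$.
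\end{pfof}

\begin{pfof}{Corollary~\ref{cor-free}}
(a) Let $S'=\sum_{i\le n}X_i1_{\{|X_i|_A\le1\}}$. If $|S_n-S'|_A>\rho/2$, then one of the $N$ remaining jumps has $|X_i|_A>\rho/(2N)$. Thus
\[
e^{-|S_n-b-x|_A}\le e^{-\rho/2}e^{|S'-b|_A}+(2N)^q\sum_{i\le n}\min\{1,|X_i|_A^q/\rho^q\}.
\]
Multiply by $e^{CN}\ge e^{CN^2/n}$ and take expectations. By~\eqref{eq-A}, $|S'-b|_A$ and $N$ have bounded exponential moments of every order. The same holds for $N$ given $X_i$, and (a) follows.

(b) The second differences of $e^{is\cdot y_j}R_j(s)$ are $O(p_j(|u|+\min\{1,|u||y_j|\})^2)$. By Karamata's theorem, (H1) and (H4) therefore imply (H2$'$). Also $A=a_nI$ satisfies~\eqref{eq-A} for some $K$, we have $|b-b_n|\ll a_n$, and $Q_{[cn]}\ll a_n^{-d}$ by~\eqref{eq-conc} for the i.i.d.\ system.

If $\tilde\ell(|x|)\le n\ell(|x|)$, use Theorem~\ref{thm-stable}. Otherwise $\alpha=2$ and $a_n\ll n\ll|x|^{1/2}$. Then (a) with $q=3$ gives the bound $Cna_n^{-2\cdot d/2}\ell(|x|)|x|^{-2}$, because $\E\min\{1,|X|^3/t^3\}\ll\cP(|X|>t)$.
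\end{pfof}

\section{Comparison with the i.i.d.\ set up}
\label{sec-comp}

In this section we assume (H1), (H3), (H4). As just seen, (H2$'$) holds and $Q_{[cn]}\ll a_n^{-d}$. We keep the notation of Section~\ref{sec-free} with $A=a_nI$, and put $\pi_\bj=n^kp_\bj/k!$.

In case (b) of Theorem~\ref{thm-comp}, the convex cone generated by $\supp\sigma$ lies in no closed half-space, so it is $\R^d$. By Carath\'eodory's theorem, splitting a term if necessary, every $u\neq0$ can then be written as
\begin{equation}\label{eq-cone}
u=u_1+\dots+u_d,\qquad u_i\ne0,\quad u_i/|u_i|\in\supp\sigma.
\end{equation}

\subsection{Technical lemmas}

\begin{lemma}\label{lem-LLT}
There is a continuous function $g$, depending only on $\alpha$ and $\sigma$, with $0\le g(y)\ll e^{-2|y|}$ and the following property. For every $\eta>0$ there is $h_0$ such that, if $h\ge h_0$, $k_n=o(\sqrt n)$ and $n$ is large, then
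\[
\big|a_n^dR^n1_{E_\bj\cap\{v_n\in\Pi_h(x)\}}-(2h)^d\pi_\bj\,g(\xi_\bj)\big|_\infty\le\eta h^d\pi_\bj\,e^{-|\xi_\bj|}
\]
for all $x$ and all words of length $k\le k_n$. In the aperiodic cases, $h$ can be taken as in Theorem~\ref{thm-comp}. In case (b), $g>0$ everywhere.
\end{lemma}

\begin{proof}
Fix $u$ and let $s=u/a_n$. Then $\|T(s)-R\|\ll p+|s|^\beta=o(n^{-1/2})$. By~\eqref{eq-pert2},
\[
n\log\bar\lambda(s)-is\cdot\bar b=-np+n\int_G(e^{is\cdot v}-1-is\cdot v)\,d\mu+o(1).
\]
By (H1) and Karamata's theorem, this converges to
\[
\Phi(u)=\begin{cases}-2^{-\alpha}+\int_{|y|\le2}(e^{iu\cdot y}-1-iu\cdot y)\,d\nu(y),&\alpha<2,\\
-\int(u\cdot\theta)^2\,d\sigma(\theta),&\alpha=2,\end{cases}
\]
where $d\nu=\alpha r^{-1-\alpha}dr\,d\sigma$ in polar coordinates. Put $g(y)=(2\pi)^{-d}\int e^{\Phi(u)-iu\cdot y}du$, a positive multiple of an infinitely divisible density.

Let $\gamma(y)=\int\hat\gamma(s)e^{is\cdot y}ds$, where $\hat\gamma$ is bounded, continuous at $0$ and supported in $\{|s|\le\eps\}$. By Lemmas~\ref{lem-word} and~\ref{lem-basic}(ii), both $|\bar\lambda(u/a_n)|^n$ and $\kappa^{-1}|\bar\lambda(u/a_n)|^n|\cE|_\infty$ are $O(e^{-c|u|^{\alpha/2}})$ when $\kappa\le1$ and $|u|\le\eps a_n$. Also $\binom nk\sim n^k/k!$ for $k\le k_n$. By dominated convergence,
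\begin{equation}\label{eq-smooth}
a_n^dR^n\big(1_{E_\bj}\gamma(v_n-x)\big)=\pi_\bj\big((2\pi)^d\hat\gamma(0)g(\xi_\bj)+o(1)\big)
\end{equation}
in $L^\infty$, uniformly in $x$ and $\bj$.

Choose integrable $\gamma^-\le1_{\Pi_1(0)}\le\gamma^+$ with compactly supported Fourier transforms and $\int(\gamma^+-\gamma^-)\le\eta$.\footnote{Take smooth compactly supported bounds and approximate them in Schwartz space by functions with compactly supported transforms. Then add or subtract a small multiple of $\prod_i(\varsigma(y_i)+\varsigma(y_i-1))$, where $\varsigma(t)=t^{-2}\sin^2t$.} For $h\ge h_0(\eta)$, estimate~\eqref{eq-smooth} applies to $\gamma^\pm(\cdot/h)$. It bounds the left-hand side in the lemma by $\pi_\bj(\eta h^dg(\xi_\bj)+o(1))$. Taking $\eta=1$ and the empty word, and comparing with Corollary~\ref{cor-word}, we get $g(y)\ll e^{-2|y|}$. After rescaling $\eta$, the claim follows for $|\xi_\bj|\le L$, with $L$ arbitrary but fixed. For $|\xi_\bj|>L$ and $L$ large, it holds because both terms are $O(\pi_\bj e^{-2|\xi_\bj|})$.

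Suppose that $R(s)$ has spectral radius less than $1$ on a compact set. On this set $\|T(s)-R(s)\|\ll p\to0$. So for large $n$ we have $\|T(s)^m\|\le C\delta_1^m$ uniformly, with $\delta_1<1$. There~\eqref{eq-word} is bounded by $\pi_\bj C^{k+1}\delta_1^{n-k}=o(\pi_\bj a_n^{-d})$. Hence for aperiodic $v$, estimate~\eqref{eq-smooth} holds with any compact support, and every $h$ is allowed. For lattice aperiodic $v$, we may take $x\in\Z^d$ and $\hat\gamma=(2\pi)^{-d}1_{[-\pi,\pi]^d}$, so that $\gamma(v_n-x)=1_{\{v_n=x\}}$.

In case (b), $g$ is a multiple of $g_0*g_0$, where $g_0$ is a continuous infinitely divisible density with L\'evy measure $\frac12\nu|_{\{|y|\le2\}}$. The compound Poisson law with intensity $\frac18|y|^2\nu|_{\{|y|\le2\}}$ is a convolution factor of $g_0$, and has full support by~\eqref{eq-cone}. Thus $g_0>0$ on a dense open set, and so $g>0$ everywhere.
\end{proof}

The next two lemmas concern case (b). Consider a Poisson process with intensity $\nu_n=n\sum_{j\in J}p_j\delta_{y_j/a_n}$, of total mass $np\le K$. Let $Z$ be the sum of its points, $\cN(B)$ the number of points in $B$, and $\cN=\cN(\R^d)$. For $\varphi\ge0$, summing over words of all lengths,
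\begin{equation}\label{eq-poisson}
\sum_\bj\pi_\bj\,\varphi(k,y_\bj/a_n)=e^{np}\,\E\varphi(\cN,Z).
\end{equation}
Let $B(y,r)$ denote a closed ball. Fix $\vartheta>0$ and $u\ne0$ with $u/|u|\in\supp\sigma$. By (H1) and Potter's bounds, uniformly in $n$,
\begin{equation}\label{eq-nu}
\nu_n(|y|>r)\ll r^{-\alpha/2}\ \text{ for }r\ge1,\qquad
\nu_n(B(ru,\vartheta r))\ge r^{-3}\ \text{ for large }r.
\end{equation}

The Mecke formula~\cite[Theorem~4.4]{LP} states that the expected sum of a nonnegative functional over ordered $k$-tuples of distinct points is obtained by inserting $k$ extra points, taking the expectation, and integrating against $\nu_n^k$. In particular, for $B\subset B(0,t)$ and $\varphi\ge0$,
\begin{equation}\label{eq-remove}
\E\big(\varphi(Z)1_{\{\cN(B)\ge k\}}\big)\le\frac{\nu_n(B)^k}{k!}\sup_{|y|\le kt}\E\varphi(Z+y).
\end{equation}
Define $H(\xi)=\E e^{-|Z-\xi|}$. All constants below are independent of $n$ and $\xi$.

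\begin{lemma}\label{lem-harnack}
There is $r_1$ such that $H(\xi)\ll\cP(|Z-\xi|\le r_1)$. For every $\eta>0$,
\[
H(\xi-y)\le C_\eta\,e^{\eta\log^2(2+|y|)}H(\xi)\quad\text{for all $\xi,y\in\R^d$}.
\]
\end{lemma}

\begin{proof}
Let $F(r)=\cP(|Z-\xi|\le r)$. The function $F(r)e^{-\eta\log^2r}$ is upper semicontinuous and vanishes at infinity, so it has a positive maximum on $[1,\infty)$. We claim that any maximiser $r$ is bounded by a constant $r_\eta$. Suppose that $r$ is large.

Put $\vartheta=e^{-3d/\eta}$. Fix a finite $\frac\vartheta2$-net of the unit ball consisting of nonzero vectors $u$, and decompose each as in~\eqref{eq-cone}. The balls $B(ru_i,\vartheta r/(2d))$ have $\nu_n$-mass at least $r^{-3}$, and they lie in $B=B(0,Lr)$ for some $L=L(\eta)$. Let $k=\lceil r\rceil$. By~\eqref{eq-remove} and maximality,
\[
\cP(|Z-\xi|\le r,\ \cN(B)\ge k)\le\frac{K^k}{k!}F(r^3)\le\frac{K^k}{k!}e^{8\eta\log^2r}F(r)\le\tfrac12F(r).
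\]
If $|Z-\xi|\le r$, choose $u$ in the net within $\frac\vartheta2$ of $(\xi-Z)/r$. Inserting one point in each of the $d$ corresponding balls moves $Z$ to within $\vartheta r$ of $\xi$. Apply the Mecke formula to $d$-tuples in $B$ and the event $\{|Z-\xi|\le\vartheta r,\ \cN(B)<k+d\}$. This gives
\[
(k+d)^dF(\vartheta r)\ge r^{-3d}\,\cP(|Z-\xi|\le r,\ \cN(B)<k)\ge\tfrac12r^{-3d}F(r).
\]
But $F(\vartheta r)\le e^{\eta\log^2\vartheta}r^{-6d}F(r)$ by maximality. This is impossible for large $r$, and the claim is proved.

It follows that $F(r)\le e^{\eta\log^2r}F(r_\eta)$ for all $r\ge1$. Hence
\[
H(\xi-y)\le\sum_{i\ge1}e^{1-i}F(|y|+i)\le C_\eta\,e^{2\eta\log^2(2+|y|)}F(r_\eta).
\]
The first statement is the case $y=0$, $\eta=1$. For the second, use $F(r_\eta)\le e^{r_\eta}H(\xi)$.
\end{proof}

The next lemma shows that only $o(\log|\xi|)$ big jumps are used to reach a distant point $\xi$.

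\begin{lemma}\label{lem-count}
For all $M\ge1$ and $\eta>0$, we have $\E e^{M\cN-|Z-\xi|}\le C_{M,\eta}(2+|\xi|)^\eta H(\xi)$.
\end{lemma}

\begin{proof}
Let $\tilde\cP$ have density $e^{-|Z-\xi|}/H(\xi)$. Let $l$ run through $l_0,2l_0,4l_0,\dots,l_1$, where $l_0=16M/\alpha$ and $l_1$ is the first term that is at least $\log(2+|\xi|)$. Partition $\R^d$ into
\[
B_0=\{|y|\le e^{l_0}\},\quad B_l=\{e^l<|y|\le e^{2l}\}\ \ (l<l_1),\quad B_{l_1}=\{|y|>e^{l_1}\}.
\]
For $l<l_1$ and $k\ge1$, by~\eqref{eq-nu},~\eqref{eq-remove} and Lemma~\ref{lem-harnack},
\[
\tilde\cP(\cN(B_l)\ge k)\ll\frac{(Ce^{-\alpha l/2})^k}{k!}\,e^{8\eta l^2+2\eta\log^2(3k)}\ll e^{8\eta l^2-\alpha lk/2}.
\]
The same bound holds for $l=l_1$, since $H(\xi)\gg e^{-\eta l_1^2}H(0)$ and $H(0)\ge e^{-K}$. Hence $\tilde\E e^{\alpha l\cN(B_l)/4}\ll e^{8\eta l^2}$. Similarly, the factorial in~\eqref{eq-remove} gives $\tilde\E e^{2M\cN(B_0)}\ll1$.

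Apply H\"older's inequality with exponent $2$ for $B_0$ and $\alpha l/(4M)$ for $B_l$. The reciprocals sum to at most $1$, so
\[
\tilde\E e^{M\cN}\ll\exp\Big\{\frac{32\eta M}{\alpha}\sum_ll\Big\}\ll(2+|\xi|)^{128\eta M/\alpha}.
\]
Since $\eta$ is arbitrary, the result follows.
\end{proof}

\subsection{Proof of the comparison theorem}

\begin{pfof}{Theorem~\ref{thm-comp}}
Let $k_n=o(\sqrt n)$. We use Lemma~\ref{lem-LLT} for $k\le k_n$, and Corollary~\ref{cor-word} with $k^2/n\le k$ for $k_n<k\le n$. For a sufficiently large constant $M$,
\begin{equation}\label{eq-sum}
\big|a_n^dR^n1_{\{v_n\in\Pi_h(x)\}}-(2h)^d\Sigma_0\big|_\infty\le\eta h^d\Sigma_1+C_h\Sigma_2,
\end{equation}
where
\[
\Sigma_0=\sum_{k\le k_n}\pi_\bj\,g(\xi_\bj),\qquad\Sigma_1=\sum_{k\le k_n}\pi_\bj\,e^{-|\xi_\bj|},\qquad\Sigma_2=\sum_{k>k_n}\pi_\bj\,e^{Mk-|\xi_\bj|},
\]
the sums being over words of the indicated lengths. The i.i.d.\ system has the same $\pi_\bj$, $\xi_\bj$ and $g$. So~\eqref{eq-sum} holds also for $a_n^d\,\cP(S_n\in\Pi_h(x))$.

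(a) Take $k_n=\sqrt n/\log\log n$. Then $\Sigma_2\le\sum_{k>k_n}(Ke^M)^k/k!=o(e^{-\sqrt n})$. By~\eqref{eq-jensen}, $\Sigma_1\ll\E e^{-|S_n-x|/a_n}$, with a constant independent of $\eta$ and $h$. Subtract the two instances of~\eqref{eq-sum} and rescale $\eta$.

(b) Let $\xi=(x-\bar b)/a_n$, so $\log(2+|\xi|)\ll\sqrt n$. By Lemma~\ref{lem-count},
\[
k_n=\log n+\sup_{|x|\le e^{D\sqrt n}}\log\frac{\E e^{(M+1)\cN-|Z-\xi|}}{H(\xi)}
\]
satisfies $k_n=o(\sqrt n)$. By~\eqref{eq-poisson} and Markov's inequality, $\Sigma_2\ll H(\xi)/n$ and $\Sigma_0\ll\Sigma_1\ll H(\xi)$. Since $g$ is bounded below on $B(0,r_1)$, Lemma~\ref{lem-harnack} gives
\[
\Sigma_0\gg\cP(|Z-\xi|\le r_1)-e^{r_1}\Sigma_2\gg H(\xi)
\]
for large $n$. The constants in $\Sigma_1\ll H(\xi)\ll\Sigma_0$ do not depend on $\eta$, $h$ or $D$. After rescaling $\eta$, estimate~\eqref{eq-sum} yields the claim about the ratio. It also shows that numerator and denominator are both $\approx a_n^{-d}H(\xi)$.

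Now $H$ changes by a bounded factor when $x$ moves by $O(a_n)$. Packing and covering $B(x,a_n)$ by cubes, and using the above with $D+1$ in place of $D$, we obtain $\cP(|S_n-x|\le a_n)\approx H(\xi)$.

Clearly $\E e^{CN^2/n-|S_n-x|/a_n}\gg\cP(|S_n-x|\le a_n)$. Conversely, given $E_\bj$, the variable $N-k$ is binomial with bounded mean, and $N^2/n\le2k^2/n+2(N-k)$. By~\eqref{eq-small} and Cauchy-Schwarz,
\[
\E e^{CN^2/n-|S_n-x|/a_n}\ll\sum_{k\le n}\pi_\bj\,e^{C'k^2/n-|\xi_\bj|}\ll\Sigma_1+\Sigma_2\ll H(\xi),
\]
provided that we chose $M\ge C'$.
\end{pfof}

\subsection{Optimality of the range}

\begin{pfof}{Proposition~\ref{prop-range}}
We may suppose that $D_n\le\sqrt n$. Choose a nondecreasing unbounded $\varphi:\N\to\N$ with $1\le\varphi(i)\le1+i/2$ and $\varphi(5n)=o(D_n)$. Let $\cP(W>t)=t^{-\alpha}$ for $t\ge1$. If $[W]$ has $i$ binary digits, replace all but the leading $\varphi(i)$ by zero. Attach an independent fair sign and call the result $Y$. Then $Y\ne0$, $\cP(|Y|>t)\sim t^{-\alpha}$ and $\cP(Y=4^i)\gg4^{-3i}$.

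Consider the stationary Markov chain that moves from any nonzero state to $0$, and from $0$ to either $0$ or a fresh copy of $Y$, each with probability $\frac12$. Its shift is a mixing Gibbs-Markov map. Let $v$ be the first coordinate, so $\mu(v\ne0)=\frac13$. Then $S_n$ and $v_n$ are distributed as sums of $M$ and $M'$ independent copies of $Y$ respectively. Here $M$ is binomial with parameters $n$ and $\frac13$, $M'\le(n+1)/2$ counts the nonzero states, and both are independent of the summands.

Let $L=[D_n\sqrt n/2]$ and $x_*=\sum_{i<L}4^i$. Put $\Delta=h\lceil n^{1+2/\alpha}/h\rceil$ and $I_i=\Pi_{i\Delta}(x_*)$ for $1\le i\le n^3$. Since $\cP(S_n=x_*)\ge e^{-Cn^2}$, for large $n$ we can fix $i<n^3$ with
\[
\cP(S_n\in I_{i+1})\le2\,\cP(S_n\in I_i).
\]

Call a summand large if $|Y|>n^{2/\alpha}$. Suppose that $Y_1+\dots+Y_m\in I_i$ with $m\le n$, and that $k$ summands are large. Their sum is $x_*+O(n^C)$. Values of $Y$ with more than $5n$ digits are divisible by $4^L$. So modulo $4^L$, the number $x_*$ is a sum of at most $k\varphi(5n)+O(\log n)$ signed powers of $2$. Adding such a power flips one block of consecutive digits, so it creates at most two pairs of unequal adjacent digits. The $2L$ digits of $x_*$ contain $2L-1$ such pairs. Hence $k\ge k_*$, where $k_*\gg L/\varphi(5n)$ and so $k_*/\sqrt n\to\infty$.

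Let $m+\sqrt n\le m'\le n$. With probability at least $\frac12$, none of $m'-m$ further summands is large, and then they move the sum by at most $\Delta$. The number of possible positions of the large summands grows from $\binom mk$ to $\binom{m'}k\ge(1+n^{-1/2})^k\binom mk$. Therefore
\[
\cP(Y_1+\dots+Y_{m'}\in I_{i+1})\ge\Gamma_n\,\cP(Y_1+\dots+Y_m\in I_i),
\]
where $\Gamma_n=\frac12(1+n^{-1/2})^{k_*}\to\infty$. Averaging over $m'$ and then over $m$,
\[
\frac{\mu(v_n\in I_i)}{\cP(S_n\in I_i)}\le\frac2{\Gamma_n}\sum_{m\le(n+1)/2}\frac{\cP(M'=m)}{\cP(M\ge m+\sqrt n)}.
\]

The terms with $m\le n/3+\sqrt n$ contribute $O(1)$ by the central limit theorem. Let $m=n/3+y$ with $\sqrt n\le y\le n/6+1$. The event $M'\ge m$ requires $m-1$ successes in $n-m$ fair coin tosses, so $\cP(M'\ge m)\le e^{-6y^2/n}$ by Hoeffding's inequality. By Stirling's formula, $\cP(M\ge m+\sqrt n)\gg e^{-3(y+2\sqrt n)^2/n}$. Grouping $y$ into blocks of length $\sqrt n$, these terms contribute at most $C\sum_{l\ge1}e^{-6l^2+3(l+3)^2}<\infty$.

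Hence the ratio tends to $0$. Since $I_i$ is a disjoint union of intervals $\Pi_h(x)$ with $|x|\le e^{D_n\sqrt n}$, one of these gives $x_n$.
\end{pfof}

\section{Gibbs-Markov maps and AFU maps}
\label{sec-ex}

Any i.i.d.\ sequence satisfies (H3) and (H4): take $\cB$ to be the constants, and partition according to the unit cube containing $X_1$.

For the definitions of Gibbs-Markov and AFU maps, we refer to~\cite[Sections~3.4 and~3.5]{MT}. Let $\{\Lambda_j\}$ be the defining partition. For a mixing Gibbs-Markov map, $\cB$ is the space of bounded, uniformly piecewise Lipschitz functions for the symbolic metric, and $[\phi]_j$ denotes the Lipschitz constant on $\Lambda_j$. For a topologically mixing AFU map, $\cB$ is the space of functions of bounded variation, and $[\phi]_j$ denotes the variation on $\Lambda_j$. Put $\|\phi\|_j=\sup_{\Lambda_j}|\phi|+[\phi]_j$. In both cases (H3) holds, together with the standard estimate
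\begin{equation}\label{eq-dist}
\|R(1_{\Lambda_j}\phi'\phi)\|\ll p_j\|\phi'\|_j\|\phi\|;
\end{equation}
see~\cite{AD} and the sections of~\cite{MT} just cited.

\begin{prop}
(a) For both classes of maps, (H4) holds if $\sup_j[v]_j<\infty$. If (H1) holds too, then so does (H2$'$).

(b) Let $f$ be a mixing Gibbs-Markov map and assume (H1) with $\alpha\in(1,2]$. Suppose, as in~\cite{MPT26}, that $[v]_j\ll m_j$, where $m_j=1+\inf_{\Lambda_j}|v|$. Then (H2$'$) holds for $|s|\le|u|$.
\end{prop}

\begin{proof}
(a) Let $y_j$ be a value of $v$ on $\Lambda_j$. The coordinates of $v-y_j$ are uniformly bounded in the submultiplicative norm $\|\;\|_j$, so (H4) follows from~\eqref{eq-dist}. The second statement was shown in the proof of Corollary~\ref{cor-free}.

(b) For $|s|,|u|\le1$ we have $\|e^{is\cdot v}(e^{iu\cdot v}-1)\|_j\ll m_j\min\{1,|u|m_j\}$. Since $\sum_jp_jm_j<\infty$, the family $R(s)$ is continuous by~\eqref{eq-dist} and dominated convergence. For $|s|\le|u|$,
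\[
\|e^{is\cdot v}(1-\cos u\cdot v)\|_j\ll\min\{|u|^2m_j^2,|u|m_j\}.
\]
Summing against $p_j$ and applying Karamata's theorem gives~\eqref{eq-H2}.
\end{proof}

\end{document}
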